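# Rigidity of anharmonic classical time crystals: A sharp logarithmic law for persistent perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** A parametrically driven array of pendula can respond at a frequency incommensurate with the drive through a coresonance of two modes. The rigidity of this anharmonic time crystal has so far rested on simulations and has been attributed to a subcritical onset. Here, we prove its rigidity for weak springs and derive the law that governs it. For a general driven chain with a diffusively stable anharmonic state, we allow arbitrary perturbations of size $\varepsilon$ at every site and at all times. We show that the largest local mismatch they can produce in $n$ periods is of exact order $\sqrt\varepsilon\ln n$ for $\varepsilon^{-2}\le n\le\exp(\varepsilon^{-b})$, with any $b<1/2$. This law holds if and only if the response frequency has nonzero curvature as a function of wave number. Phase slips are thus excluded for stretched-exponential times in infinite chains, and forever in rings of up to stretched-exponential size. We verify the conditions for the pendulum array with both subcritical and supercritical onsets, and we obtain a thermal lifetime bound independent of system size. For stiff springs and vanishing damping, we show that the uniform anharmonic state is instead unstable, even when its onset is subcritical.

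## I. Introduction

A time crystal is called rigid when its response survives imperfections and noise for times that are exponentially long in their inverse strength [1,2]. A subharmonic response is helped by the discreteness of its phase, since small phase errors relax and large ones can be corrected by suitable interactions [2,3].

Nicolaou and Motter [4] found a classical time crystal without this protection. In an array of pendula with alternating lengths, an acoustic and an optical mode coresonate with the drive and produce a quasiperiodic response. They derived conditions for the linear instability and studied the saturated state numerically. They attributed its rigidity to the subcriticality of the transition and left the nonlinear theory open.

The difficulty is that the phase of such a response is neutral, so errors accumulate in it. At long wavelengths the phase is expected to obey the Kardar-Parisi-Zhang (KPZ) equation [5,6]. Studies of oscillator lattices show that the KPZ nonlinearity promotes entrainment under static disorder [7–9], and phase slips in such lattices have been mapped numerically [10]. The closest rigorous stability results that we know concern wave trains in autonomous reaction-diffusion systems [11–13]. They allow nonlocalized perturbations of the initial state, but not perturbations that keep acting. For a scalar first-order Hamilton-Jacobi equation, Khanin, Khmelev, and Sobolevskii [14] discovered that a bounded time-dependent potential can raise slopes logarithmically in time. Their result is the prototype of the logarithm found below. It relies on a variational formula that a lattice of inertial oscillators does not have.

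In this paper, we establish a sharp rigidity law for the full equations of motion under arbitrary persistent perturbations. The main step is to show that, to every order in the phase gradient, the dynamics is reproduced by an order-preserving lattice map.

We define the model and state the law in Sec. II. In Sec. III, we construct the saturated response for weak springs and verify the conditions of the law. In Sec. IV, we show that the uniform response is unstable for stiff springs. We prove the law for general chains in Sec. V, using a reduction derived in the appendices, and apply it to positive temperatures in Sec. VI. Its implications and limits are discussed in Sec. VII.

## II. Pendulum model and rigidity law

In dimensionless form, the model of Ref. [4] is

$$
\begin{aligned}
L_j\ddot\theta_j={}&-\eta L_j\dot\theta_j-(1+a\cos\omega_dt)\sin\theta_j+\kappa\sum_\pm L_{j\pm1}\sin(\theta_{j\pm1}-\theta_j)\\
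&+\kappa(L_{j+1}+L_{j-1}-2L_j)\sin\theta_j+\xi_j ,
\end{aligned}\tag{1}
$$

where $L_j=1+(-1)^j\Delta$, $a$ is the acceleration amplitude of the support, and $\xi_j$ is an external force.

We group the pendula into cells of two. More generally, we consider any chain of cells $x\in\mathbb Z$ with states $u_x\in\mathbb R^\ell$, governed by translation-invariant, finite-range, time-periodic differential equations whose right-hand sides have bounded derivatives of all orders. A ring of $N$ cells corresponds to $N$-periodic states. We write $\Phi$ for the unperturbed map over one driving period, $\|\cdot\|$ for the supremum over cells, and $\nabla f_x=f_{x+1}-f_x$. Positive constants $c$ and $C$ never depend on the system size, the time, or the size of the perturbation.

An *$\varepsilon$-orbit* is any sequence satisfying

$$\|u(n+1)-\Phi(u(n))\|\le\varepsilon .\tag{2}$$

Near a bounded motion, Gronwall's inequality shows that $O(\varepsilon)$ errors in the lengths, masses, springs, damping, or drive waveform produce $O(\varepsilon)$-orbits, however they depend on $j$ and $t$. So do forces whose accumulated impulse within each period stays below $\varepsilon$. Conversely, every $\varepsilon$-orbit of the array is produced by forces of order $\varepsilon$. To see this, add to the exact motion in each period the cubic polynomial in $t$ that supplies the final jumps in $\theta_j$ and $\dot\theta_j$, and read off $\xi_j$ from Eq. (1).

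The law involves three conditions. The first describes the anharmonic state.

**(C1)** There is a smooth embedded circle $U(\vartheta)$ of uniform states with $\Phi(U(\vartheta))=U(\vartheta+\alpha)$. The frequency ratio $\alpha/2\pi$ is Diophantine, and the linearized map contracts uniform perturbations normal to the circle exponentially.

Near the circle we use coordinates $z_x=(\varphi_x,w_x)$, in which $U(\vartheta)$ becomes $\vartheta e$ with $e=(1,0)$. We set $X=(\nabla\varphi,w)$ and call $\|X\|$ the *mismatch*. While the mismatch is small, $\varphi_x(n)$ is an unambiguous real number and no phase slip occurs.

Let $A(\vartheta,k)$ be the matrix by which the linearization of $\Phi$ at $\vartheta e$ acts on waves $e^{ikx}$. Let $A_n$ be the product of $n$ such matrices along the rotation, and let $\Lambda(k)=\lim_n n^{-1}\ln\sup_\vartheta|A_n(\vartheta,k)|$.

**(C2)** $\Lambda(k)\le-ck^2$ for $|k|\le\pi$.

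Under (C1), there are waves $Z(\vartheta,q)=\vartheta e+\sum_{j=1}^Kq^jZ_j(\vartheta)$ of any order $K$, with periodic $Z_j$, such that

$$\Phi:\;Z(\vartheta+qx,q)\mapsto Z(\vartheta+qx+\alpha(q),q)+O(q^{K+1}),\qquad \alpha(q)=\alpha+\sum_{j=1}^K\alpha_jq^j.\tag{3}$$

Indeed, order $q^j$ prescribes $Z_j(\vartheta+\alpha)-A(\vartheta,0)Z_j(\vartheta)+\alpha_je$. The $w$ component is solved by a convergent series. The $\varphi$ component is solved by Fourier series once $\alpha_j$ cancels the mean. The coefficient $\lambda=\alpha_2$ is the KPZ nonlinearity.

**(C3)** $\lambda\ne0$.

Let $\mathcal M(\varepsilon,n)$ be the supremum of the mismatch up to time $n$ over all $\varepsilon$-orbits that start on the circle. Our main result is the following.

**Rigidity law.** *Assume (C1)–(C3) and fix $0<b<1/2$. For all sufficiently small $\varepsilon$ and all $N\le\infty$,*

$$\mathcal M(\varepsilon,n)\le C\sqrt\varepsilon\,\ln[2+\min(n,N)]\quad\text{if }\min(n,N)\le\exp(\varepsilon^{-b}).\tag{4}$$

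*For the infinite chain,*

$$\mathcal M(\varepsilon,n)\ge c\sqrt\varepsilon\,\ln n\quad\text{if }\varepsilon^{-2}\le n\le\exp(\varepsilon^{-b}).\tag{5}$$

*If (C1) holds but $\lambda=0$, then $\mathcal M\ge c\,\varepsilon^{1/3}$ in the infinite chain already at $n=\lceil\varepsilon^{-2}\rceil$, so Eq. (4) fails.*

In particular, under (C1)–(C3) and for $0<s<1/2$, the shortest time in which the mismatch can reach $\varepsilon^s$ lies between $\exp(c\varepsilon^{s-1/2})$ and $\exp(C\varepsilon^{s-1/2})$.

## III. Saturated response for weak springs at $T=0$

We now show that Eq. (1) satisfies all three conditions. Fix $\Delta\in(0,1)$ with $\Delta\neq4/5$, and then fix a sufficiently small $a>0$.

For $\eta=\kappa=0$, small displacements $y_j=L_j\theta_j$ obey $\ddot y_j+\omega_j^2(1+a\cos\omega_dt)y_j=0$, where $\omega_j^2=1/L_j$. Let $f_j$ be the Floquet solution with frequency $\nu_j=\omega_j+O(a^2)$, normalized by $\dot f_j\bar f_j-f_j\dot{\bar f}_j=i$. Coresonance occurs when $\nu_0+\nu_1=\omega_d$. The frequency ratio is then

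$$\frac{\alpha_0}{2\pi}=\frac{\nu_0}{\omega_d}=\frac{\sqrt{L_1}}{\sqrt{L_0}+\sqrt{L_1}}+O(a^2),\tag{6}$$

which lies in $(0,1/2)$ and differs from $1/4$.

To first order in $a$, the sideband of $\sqrt{2\omega_j}f_j$ at frequency $\nu_j-\omega_d$ has amplitude $-a\omega_j^2/[2(\omega_j^2-\omega_{1-j}^2)]$. Adding the contributions of $j=0,1$ gives the time average

$$\langle f_0f_1\rangle=-\Gamma,\qquad \Gamma=\frac{a}{4\sqrt{\omega_0\omega_1}}+O(a^2),$$

where the constant phases of the $f_j$ are chosen so that $\Gamma>0$.

We take $\eta\to0$ with $\kappa$ and the detuning from coresonance of order $\eta$. We set $y_j=\sqrt{\eta/2}\,(c_jf_j+\text{c.c.})$ and $\tau=\eta t/2$. By variation of constants, each remaining acceleration in Eq. (1) contributes $-i\bar f_j/\sqrt{\eta/2}$ times itself to $\dot c_j$. Averaging these contributions gives

$$\frac{dc_j}{d\tau}=-c_j+i(\sigma_j-g_j|c_j|^2)c_j+\frac{ih}2(\bar c_{j+1}+\bar c_{j-1}),\tag{7}$$

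where

$$h=\frac{4\kappa\Gamma}\eta,\qquad g_j=\frac{\langle(1+a\cos\omega_dt)|f_j|^4\rangle}{2L_j^3}=\frac1{8L_j^2}+O(a).$$

The $\sigma_j$ collect the linear frequency shifts. Their mean, $\sigma=[\nu_0+\nu_1-\omega_d+2\kappa\langle|f_0|^2+|f_1|^2\rangle]/\eta$, is freely adjustable through $\omega_d$.

Since $e^{4i\alpha_0}\ne1$, the discarded terms are nonresonant. They are removed by a near-identity change of variables that respects the lattice symmetries. In the new variables, $\Phi$ is the flow of Eq. (7) over the time $\tau_d=\pi\eta/\omega_d$, followed by the symmetry $c_j\to e^{(-1)^ji\alpha_0}c_j$, up to an error $O(\eta^2)$. The same error bound holds for derivatives, including in exponentially weighted norms.

Equation (7) has the exact waves $c_j=\sqrt I\,e^{i\phi}\exp[(-1)^ji(\Omega\tau+pj+\vartheta)]$, where

$$I=\frac{2\big(\sigma+\sqrt{h^2\cos^2p-1}\big)}{g_0+g_1},\qquad \Omega=\frac{\sigma_0-\sigma_1+(g_1-g_0)I}2,\tag{8}$$

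and $ihe^{-2i\phi}\cos p=1+i\sqrt{h^2\cos^2p-1}$. We fix $h>1$ and $\sigma>-R$, where $R=\sqrt{h^2-1}$, so that the uniform state $p=0$ exists. The rest state of Eq. (7) loses stability at $h^2=1+\sigma^2$. The onset is therefore supercritical for $\sigma<0$ and subcritical for $\sigma>0$.

To test stability, we multiply the uniform state by $1+u_j+iv_j$ and consider a wave number $|p|\le\pi/2$ per pendulum. Let $J$ exchange the two sublattices and let $g=\mathrm{diag}(g_0,g_1)$. Then

$$
\begin{aligned}
u'&=(J\cos p-1)u+R(1+J\cos p)v,\\
v'&=-(J\cos p+1)v-[R(1-J\cos p)+2Ig]u .
\end{aligned}\tag{9}
$$

Eliminating $v$ shows that, for each growth exponent $s$, the number $\cos^2p-(s+1)^2$ is an eigenvalue of

$$R(1+J\cos p)[R(1-J\cos p)+2Ig].$$

This is the product of a positive semidefinite and a positive definite matrix, so its eigenvalues are nonnegative. Hence

$$\operatorname{Re}s\le\cos p-1 .\tag{10}$$

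At $p=0$ the eigenvalues are $0$ and $2RI(g_0+g_1)$. Thus $s=0$ is simple, and the other three exponents have negative real parts.

It remains to transfer these properties to Eq. (1). We use two standard results:

- A normally attracting invariant circle persists, $C^r$-close, under $C^r$-small perturbations if it is $r$-normally hyperbolic. It is $C^\infty$ if it is $r$-normally hyperbolic for every $r$ [15].
- A sufficiently smooth circle diffeomorphism whose rotation angle satisfies $|\alpha/2\pi-m/n|\ge c_0n^{-3}$ for all fractions $m/n$ is $C^2$-conjugate to a rotation. The conjugacy is $C^\infty$ if the map is. At fixed $c_0$, it tends to the identity in $C^2$ as the map tends to a rotation in $C^r$ for large $r$ [16].

The iterate $\Phi^{\lfloor1/\tau_d\rfloor}$ is $O(\eta)$-close in $C^r$ to the time-one map of Eq. (7) composed with a symmetry. The circle therefore persists, and it is $\Phi$-invariant by local uniqueness. Suppose its rotation angle obeys the Diophantine bound with a fixed $c_0$. The conjugacy then bounds the tangential derivatives of all iterates. The circle is thus $r$-normally hyperbolic for every $r$, which gives (C1).

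The Bloch matrices of the same iterate, with $k=2p$, converge to those of Eq. (9) uniformly in $\vartheta$ and in a complex strip of $k$. For real $k$ away from zero, the exponential decay in Eq. (10) persists. Near $k=0$, the simple dominant eigenvalue persists as the multiplier $\mu(\vartheta,k)$ of an invariant line, analytic in $k$. The function $\ln|\mu(\vartheta,k)/\mu(\vartheta,0)|$ is even for real $k$, and Cauchy's estimates with Eq. (10) bound it by $-ck^2$. Products of $\mu(\vartheta,0)$ are bounded, by the conjugacy. This gives (C2).

For (C3), give each pendulum the state on the circle with a phase that advances by $p$ per pendulum. Let $\mathcal F(\vartheta,p)$ be the pair of images under $\Phi$ at an even and at an odd pendulum of phase $\vartheta$. Reflection about a pendulum shows that $\mathcal F$ is even in $p$, so the wave needs no first-order correction. The solvability condition at second order gives the $p^2$ coefficient of its rotation angle as the mean of $\frac12l(\vartheta+\alpha)\cdot\partial_p^2\mathcal F(\vartheta,0)$. Here $l$ is the invariant covector normalized by $l\cdot U'=1$. As $\eta\to0$, the quantities $U$ (in $C^2$), $l$, and $\partial_p^2\mathcal F/\tau_d$ converge to their counterparts for Eq. (7). With $q=2p$, Eq. (8) therefore yields

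$$\lambda=-\tau_d\left[\frac{g_1-g_0}{g_1+g_0}\,\frac{h^2}{8R}+o(1)\right],\qquad \frac{g_1-g_0}{g_1+g_0}=\frac{2\Delta}{1+\Delta^2}+O(a).\tag{11}$$

This is nonzero because the lengths alternate.

We conclude that *for sufficiently small $\eta$, the array has a uniform invariant torus, and it obeys the rigidity law whenever its rotation angle satisfies the Diophantine bound with constant $c_0$*. The threshold in $\eta$ is locally uniform in the parameters. By Eq. (6) and the continuity of the rotation angle, varying $\Delta$ sweeps $\alpha$ through an interval independent of $\eta$. The Diophantine bound excludes only a subset of measure $O(c_0)$ from that interval.

## IV. Instability of the uniform response for stiff springs

Condition (C2) is a real restriction. Consider $\kappa=1$ and $\Delta=1/2$. The stiffness matrix for $y_j$ then has diagonal entries $8/3$ and $4$ and off-diagonal entries $-2\cos p$. In this section, the indices $0$ and $1$ denote its acoustic and optical modes at $p=0$, with $\omega_{0,1}^2=(10\mp2\sqrt{10})/3$. These values give $(\omega_0+\omega_1)/2=1.720$ and $\omega_0/(\omega_0+\omega_1)=0.322$, which match the criticality boundary and frequency ratio reported in Ref. [4].

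We take $\eta\to0$ with $a$ and $\omega_d-\omega_0-\omega_1$ of order $\eta$. For uniform motion, the quartic potential per cell is

$$-\tfrac1{24}\left[\tfrac92\theta_{\rm long}^4-\tfrac12\theta_{\rm short}^4+\tfrac32(\theta_{\rm long}-\theta_{\rm short})^4\right].$$

On the unit eigenvectors, the squares of these three angles are $(0.2925,1.3675,0.3951)$ for mode $0$ and $(0.1519,2.6325,4.0493)$ for mode $1$. Let $Q_{jl}$ be the scalar product of these triples with weights $(\frac92,-\frac12,\frac32)$. Averaging gives the uniform version of Eq. (7), with $h\propto a/\eta$ and with $g_j|c_j|^2$ replaced by $\sum_lg_{jl}|c_l|^2$, where

$$g_{jl}=\frac{(2-\delta_{jl})Q_{jl}}{8\omega_j\omega_l},\qquad(g_{00},g_{01},g_{11})\approx(-0.032,\,0.077,\,0.488).$$

The branch that is stable to uniform perturbations has $I=2(\sigma+R)/\sum_{jl}g_{jl}$, where $\sigma=(\omega_0+\omega_1-\omega_d)/\eta$. Its onset is subcritical for $\sigma>0$.

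Perturbations with $p^2$ of order $\eta$ obey Eq. (9) with $\cos p=1$, with the full matrix $g$, and with additional frequency shifts. These shifts are proportional to $p^2/(\eta\omega_0)$ and $-p^2/(\eta\omega_1)$ for the two modes. We write them as $D(1\pm r)$, where $D>0$ is arbitrary and $r=(\omega_1+\omega_0)/(\omega_1-\omega_0)\approx2.81$. In the basis with $J=\mathrm{diag}(1,-1)$, the equations are $u'=(J-1)u-Bu'_\ast$ with $u'_\ast\equiv v$, and $v'=-(J+1)v+\tilde Bu$, where

$$B=\begin{pmatrix}D-2R&rD\\rD&D\end{pmatrix},\qquad \tilde B=\begin{pmatrix}D-\gamma_1&rD+\gamma_2\\rD+\gamma_2&D-2R-\gamma_3\end{pmatrix}.$$

Here $\gamma_{1,3}=I(g_{00}+g_{11}\pm2g_{01})$ and $\gamma_2=I(g_{11}-g_{00})$, so $(\gamma_1,\gamma_2,\gamma_3)\approx(0.61,0.52,0.30)I$.

With $y=s(s+2)$, the characteristic equation is

$$y^2+y\operatorname{tr}B\tilde B+\det B\tilde B+4B_{12}\tilde B_{12}=0.$$

If no exponent has positive real part, both roots satisfy $(\operatorname{Im}y)^2\le-4\operatorname{Re}y$. This requires

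$$\left[(\operatorname{tr}B\tilde B)^2-4\det B\tilde B\right]+8\,(B_{11}\tilde B_{11}+B_{22}\tilde B_{22})\ge0 .\tag{12}$$

Let $\gamma_4=\gamma_2/r\approx0.19I$, and choose the root $D>R$ of $(D-R)(4D+2\gamma_4)=D(\gamma_1+\gamma_3)$. The off-diagonal entries of $B\tilde B$ are then opposite, say $\mp m$. Since $B\tilde BB$ is symmetric, the diagonal entries of $B\tilde B$ differ by $2m(D-R)/(rD)$, which is at most $2|m|$ in magnitude. The bracket in Eq. (12) is therefore nonpositive. The remaining term satisfies

$$B_{11}\tilde B_{11}+B_{22}\tilde B_{22}=-2\Big[(D-2R)^2+\gamma_4\frac{(D-R)(D-2R)}D+R\gamma_3\Big]\le-2R\Big(\gamma_3-\frac{\gamma_4}4\Big)<0 .$$

Equation (12) thus fails for all $R,I>0$, and the growing mode persists for small $\eta$. *At sufficiently weak damping, the uniform response of a long array with these parameters is unstable, whether its onset is subcritical or supercritical.*

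## V. General conditions for rigidity

We now prove the law stated in Sec. II. Orbits are continued to negative times along the circle.

Appendices A and B establish the following reduction under (C1) and (C2). For every $K\ge3$, there are a corrected phase $\psi=\varphi+O(\|X\|)$, an integer $m$, and a map

$$(S\psi)_x=m\alpha+\sum_{|y|\le y_0}P_y\psi_{x+y}+G\big((\nabla\psi_{x+y})_{|y|\le y_0-2}\big).\tag{13}$$

All weights $P_y$ are strictly positive, and they sum to one. The polynomial $G$ has no constant or linear terms, and $G(q,\dots,q)=m\lambda q^2+O(q^3)$. If the mismatch of an $\varepsilon$-orbit is at most $\delta$ up to time $n+m$, where $\delta\ge\sqrt\varepsilon$ is small, then

$$\|\psi(n+m)-S\psi(n)\|\le C(\varepsilon+\delta^K),\qquad\|X(n)\|\le C\|\nabla\psi(n)\|+C\delta^{3/2}.\tag{14}$$

### A. Upper bound

For small slopes, the derivatives of $(S\psi)_x$ with respect to the $\psi_{x+y}$ are positive and sum to one. Hence $\|S\psi-S\psi'\|\le\|\psi-\psi'\|$. Taking $\psi'$ to be a translate of $\psi$ shows that $S$ does not increase the maximal slope.

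We next prove a one-sided curvature bound of Oleinik type, a device familiar from conservation laws and their discretizations [17]. We may assume $\lambda>0$, since otherwise we can use $-\psi$. Let $\beta_x=\psi_{x+1}-2\psi_x+\psi_{x-1}$. By Taylor's theorem, the second difference of $S\psi$ at $x$ is

$$\sum_y\tilde P_y\beta_{x+y}+\sum_{y,y'}\tilde G_{yy'}\beta_{x+y}\beta_{x+y'} .$$

Here $\tilde P_y=P_y+O(\delta)\ge c$ and $\sum\tilde P_y=1$. The $\tilde G_{yy'}$ are bounded, with sum $2m\lambda+O(\delta)\ge c$.

Let $\beta_*=\max(0,-\inf\beta)$ and $\Sigma=\sum_{|y|\le y_0}(\beta_{x+y}+\beta_*)$. Both are nonnegative and $O(\delta)$. The second difference of $S\psi$ is therefore at least

$$-\beta_*+c\Sigma+c\beta_*^2-C(\beta_*+\Sigma)\Sigma\;\ge\;-\beta_*+c\beta_*^2 .$$

Iterating this inequality gives

$$\nabla^2S^s\psi\ge-C/s .\tag{15}$$

Suppose now that $\delta^K\le\varepsilon$. We compare the phase at time $n$ with its forecasts $W_s=S^s\psi(n-ms)$, whose maximal slopes are $V_s=\|\nabla W_s\|$. Equation (14) and the nonexpansiveness of $S$ give

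$$\|\psi(n)-W_s\|\le C\varepsilon s,\qquad\|W_s-W_{2s}\|\le C\varepsilon s.$$

If $W_s$ has slope $v>0$ at some cell, then by Eq. (15) it rises by at least $vd-Cd^2/s$ over the next $d$ cells. The same rise is at most $V_{2s}d+C\varepsilon s$. Negative slopes are treated by moving to the left. Thus

$$V_s\le V_{2s}+Cd/s+C\varepsilon s/d .$$

For $s\ge s_0=\lceil\varepsilon^{-1/2}\rceil$, the choice $d=\lceil s\sqrt\varepsilon\rceil$ yields

$$V_s\le V_{2s}+C\sqrt\varepsilon .\tag{16}$$

For $s\ge n$, the forecast starts from a uniform phase, so $V_s=0$. On a ring, the slopes have zero mean, so Eq. (15) gives $V_s\le CN/s$. This is at most $C\sqrt\varepsilon$ for $s\ge Ns_0$. One of these cases is reached from $s_0$ within $C\mathcal L$ doublings, where $\mathcal L=\ln[2+\min(n,N)]$. Summing Eq. (16), we find

$$\|\nabla\psi(n)\|\le V_{s_0}+C\varepsilon s_0\le C\sqrt\varepsilon\,\mathcal L .\tag{17}$$

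To remove the assumed bound on the mismatch, fix the final time and the corresponding $\mathcal L\le2\varepsilon^{-b}$. Set $\delta=C_1\sqrt\varepsilon\mathcal L$ and choose $K$ with $K(\frac12-b)>1$. Suppose the mismatch exceeds $\delta$ for the first time at $n$. One step multiplies the mismatch by at most a constant and adds $O(\varepsilon)$, so it is at most $C\delta$ up to time $n+m$. For small $\varepsilon$ we have $(C\delta)^K\le\varepsilon$, and Eqs. (14) and (17) give

$$\|X(n)\|\le C_2\sqrt\varepsilon\,\mathcal L+C\delta^{3/2},$$

with $C_2$ independent of $C_1$. For $C_1=2C_2+2$ and small $\varepsilon$, this is less than $\delta$. The contradiction proves Eq. (4).

Comparison with the uniform solution of $S$ also gives $|\varphi_x(n)-\varphi(0)-n\alpha|\le C(\varepsilon n+\sqrt\varepsilon\mathcal L)$. Every cell therefore keeps the anharmonic frequency to within $O(\varepsilon)$ over long times in the range of Eq. (4).

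### B. Lower bound

Let $\Theta(x,t)$ be a smooth function whose second derivatives are $O(\varepsilon)$ and which satisfies

$$\Theta_t-\alpha(\Theta_x)=O(\varepsilon),\qquad|\Theta_x|^{K+1}=O(\varepsilon).\tag{18}$$

Set $z_x(n)=Z(\Theta(x,n),\Theta_x(x,n))$. At distance $y$ from any cell, this state differs from a wave in Eq. (3) by $O(\varepsilon(1+y^2))$. The influence of distant cells over one period decays faster than exponentially, so $z$ is an $O(\varepsilon)$-orbit.

We construct $\Theta$ on $-n\le t\le0$ as a cascade of waves, in the spirit of the acceleration in Ref. [14]. Let $\chi$ be a smooth cutoff equal to one on $[-1,1]$ and zero outside $[-2,2]$. For a large constant $M$, define

$$q_j=j\sqrt\varepsilon,\qquad \Theta_j=q_jx+\alpha(q_j)t,\qquad t_j=nM^{-j},$$

and

$$\Theta=\Theta_0+\sum_{j=1}^{j_*}\chi_j\,(\Theta_j-\Theta_{j-1}),\qquad\chi_j=\chi\Big(\frac{x+\alpha'(q_j)t}{\sqrt\varepsilon\,t_j}\Big)\chi\Big(\frac t{t_j}\Big).$$

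Here $j_*$ is the last index with $t_j\ge1/\varepsilon$.

Successive values of $\alpha'(q_j)$ differ by $O(\sqrt\varepsilon)$. For large $M$, we therefore have $\chi_j=1$ near the support of $\chi_{j+1}$. Near any point, it follows that $\Theta=\Theta_{j-1}+f$ for a single $j$, with $f=\chi_j(\Theta_j-\Theta_{j-1})$. Moreover,

$$\Theta_j-\Theta_{j-1}=\sqrt\varepsilon\,[x+\alpha'(q_j)t]+O(\varepsilon)\,t.$$

Thus $f$ is $\varepsilon t_j$ times a function of the two arguments of $\chi_j$ that is bounded in $C^2$. Consequently, $f_x=O(\sqrt\varepsilon)$, $f_t-\alpha'(q_j)f_x=O(\varepsilon)$, and all second derivatives are $O(1/t_j)=O(\varepsilon)$. Taylor expansion of $\alpha$ gives the first part of Eq. (18). The second part holds for large $K$, because $q_{j_*}\le C\varepsilon^{1/2-b}$.

This orbit starts on the circle at $t=-n$. At $x=t=0$ its wave number is $j_*\sqrt\varepsilon$, and $j_*\ge c\ln n$ for $n\ge\varepsilon^{-2}$. Reducing $\varepsilon$ by a constant factor in the construction proves Eq. (5).

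If $\lambda=0$, we instead take

$$\Theta=\alpha t+\varepsilon^{1/3}(x+\alpha_1t)\,\chi\Big(\frac{x+\alpha_1t}{\varepsilon^{2/3}n}\Big)\chi\Big(\frac{2t}n\Big),$$

with $n$ of order $\varepsilon^{-2}$. Its second derivatives are $O(\varepsilon^{5/3})$, and Eq. (18) holds because $\alpha(q)=\alpha+\alpha_1q+O(q^3)$. Its final wave number at $x=0$ is $\varepsilon^{1/3}$. This completes the proof of the law.

## VI. Lifetime for $T>0$

We return to an array satisfying (C1)–(C3), started in the anharmonic state. We now let the $\xi_j$ be independent white noises of intensity $2\eta T$, as in Ref. [4]. Fix $0<b'<1/5$, set $n=\lfloor\exp(T^{-b'})\rfloor$, and consider any stretch of at most $n$ consecutive cells.

First, switch off the noise farther than $C_0n$ from the stretch. The probability that the impulse on a given pendulum exceeds $\varepsilon$ during a given period is at most $4e^{-c\varepsilon^2/T}$. There are $O(n^2)$ such events in $n$ periods. Taking $\varepsilon^2=CT\ln n$ with $C$ large, none of them occurs with probability at least $1-1/n$.

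Since $2b'/(1-b')<1/2$, we have $\ln n\le(C\varepsilon)^{-b}$ for some $b<1/2$ and all small $T$. Equation (4) then bounds the mismatch by $C\sqrt\varepsilon\ln n\le CT^{(1-5b')/4}$.

Now restore the distant noise, and let $d_j$ be the resulting change in the angles. Wherever the noise was retained, Eq. (1) gives

$$|\ddot d_j+\eta\dot d_j|\le C\min\big(1,\max_{|j'-j|\le1}|d_{j'}|\big),$$

with zero initial data. Iteration bounds $|d_j(t)|$ by $(Ct^2)^r/(2r)!$ at distance $r$ from the edge of that region. For large $C_0$, the changes in angles and velocities within the stretch are exponentially small in $n$.

*For small $T$ and any array size, the stretch therefore has mismatch $O(T^{(1-5b')/4})$, and no phase slip, for $n=\lfloor\exp(T^{-b'})\rfloor$ periods with probability at least $1-1/n$.*

## VII. Discussion

We have shown that an anharmonic time crystal can withstand arbitrary small perturbations for stretched-exponential times, although its phase has no restoring force. The protection comes from the curvature $\lambda$ of the nonlinear dispersion relation. This curvature spreads out steep phase gradients, so that each further increase of the gradient by $\sqrt\varepsilon$ requires a constant factor more time.

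In the pendulum array, the alternation of lengths produces both the coresonance and, through Eq. (11), this curvature. Subcriticality is neither necessary (Sec. III) nor sufficient (Sec. IV) for the rigidity of the uniform response.

The rigidity established here concerns the local waveform, the frequency, and the absence of phase slips. Phase order at infinite distance cannot be required under Eq. (2), since remote regions can be advanced independently. The lower bound follows the mismatch up to any positive power of $\varepsilon$, but not to an actual slip. The thermal exponent $1/5$ treats the noise as a worst-case force, and we do not claim that it is optimal.

Our analysis of the pendula is asymptotic in the damping and does not decide the case $\eta=0.1$ simulated in Ref. [4]. For any such parameters, however, (C1)–(C3) reduce the question to calculations on a single cell. The extension to higher-dimensional lattices remains open.

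## Appendix A: Smoothness of perturbed orbits

We call $f(\varphi_x;(X_{x+y})_y)$ a *local function* if it is smooth, is periodic in $\varphi_x$, and has partial derivatives that decay faster than any power of the largest $|y|$ involved. The quantity $\Phi(z)_x-(\varphi_x+\alpha)e$ is a local function, because the equations of motion have finite range. The symbol $\mathcal N$ denotes any local function that vanishes to second order at $X=0$.

Assume that the mismatch is at most $\delta$ at all times considered and that $\varepsilon\le\delta^2$. We write $O_j$ for quantities bounded by $C(\varepsilon+\delta^j|\ln\delta|^C)$. We show that

$$\nabla^{j-1}X=O_j\quad(j\ge1),\qquad\|w\|\le C\|\nabla\varphi\|+O_2 .\tag{A1}$$

By (C1), $A(\vartheta,0)$ fixes $e$, and its products contract the normal directions. This dominated splitting persists for $|k|<k_0$. It is smooth in $(\vartheta,k)$ because the base map is a rotation [15]. The Diophantine condition lets us rescale the dominant direction so that its multiplier $\mu(k)$ is independent of $\vartheta$. We obtain a column $r$ and a row $l$ with $lr=1$, $r(\vartheta,0)=e$, and

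$$A(\vartheta,k)r(\vartheta,k)=\mu(k)r(\vartheta+\alpha,k),\qquad l(\vartheta+\alpha,k)A(\vartheta,k)=\mu(k)l(\vartheta,k).$$

By (C2), $|\mu(k)|\le e^{-ck^2}$.

For a smooth symbol $H(\vartheta,k)=\sum_yH_y(\vartheta)e^{iky}$, define $([H]f)_x=\sum_yH_y(\varphi_x)f_{x+y}$. Taylor expansion about $\varphi_xe$ gives $\Phi(z)=\alpha e+[A]z+\mathcal N$. If $H(\vartheta,0)e$ is independent of $\vartheta$, then a change in the argument $\vartheta$ acts only on $z-\varphi_xe$, which is of first order in $X$. For such symbols,

$$[H'][H]z=[H'H]z+\mathcal N,\qquad([H]z)\circ\Phi=\alpha H(\cdot,0)e+[H(\cdot+\alpha,k)A]z+\mathcal N .$$

Choose smooth cutoffs $0\le\chi_1,\chi_2,\chi_3\le1$ supported in $|k|<k_0$. Each equals one near $k=0$ and on the support of the preceding one. Define the slow part $\zeta=[\chi_2l]z=\varphi+O(\delta)$ and the fast part $\rho=[1-\chi_2rl]z$. The rules above give

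$$
\begin{aligned}
z&=\zeta e+[r_1]\nabla\zeta+\rho+\mathcal N,\\
\zeta(n+1)&=\alpha+E\zeta(n)+\mathcal N+O(\varepsilon),\\
\rho(n+n_0)&=[A_{n_0}(1-\chi_1rl)]\rho(n)+\mathcal N+O(\varepsilon).
\end{aligned}\tag{A2}
$$

Here $r_1=(\chi_3r-e)/(e^{ik}-1)$, and $E$ is the convolution with symbol $\chi_3\mu$.

We estimate kernels with the Carlson-Beurling inequality,

$$\sum_y|H_y|\le C\|H\|_{L^2}+C\|H\|_{L^2}^{1/2}\|\partial_kH\|_{L^2}^{1/2}.$$

The symbol in the last line of Eq. (A2) decays exponentially in $n_0$, uniformly in $(\vartheta,k)$, while its $k$ derivative grows at most linearly. We fix $n_0$ so that the corresponding operator has norm at most $1/2$.

After a translation that removes the drift of $E^s$, the symbol of $\nabla^jE^s$ and its derivative have $L^2$ norms $O(s^{-j/2-1/4})$ and $O(s^{-j/2+1/4})$. Hence

$$\|\nabla^jE^sf\|\le C(1+s)^{-j/2}\|f\|.\tag{A3}$$

We now use induction on $j$, assigning weight $i+1$ to $\nabla^iX$. Suppose that $\nabla^{i-1}X=O_i$ for $1\le i\le j$ and that $\nabla^{i-1}\rho=O_{i+1}$ for $1\le i<j$. This holds for $j=1$.

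By the Leibniz rule, $\nabla^{j-1}\mathcal N$ is a rapidly convergent sum of products of at least two factors. Each factor has weight at most $j$, and the total weight is at least $j+1$. Thus $\nabla^{j-1}\mathcal N=O(\delta^{j+1}+\varepsilon\delta)$ up to logarithms. With $t=\lceil\delta^{-2}\rceil$, Eqs. (A2) and (A3) give

$$\nabla^{j+1}\zeta(n)=\nabla^jE^t\nabla\zeta(n-t)+\sum_{s<t}\left(\nabla^2E^s\nabla^{j-1}\mathcal N+\nabla^{j+1}E^sO(\varepsilon)\right)=O_{j+1}.$$

The sum of the last terms is $O(\varepsilon)$ for $j\ge2$. For $j=1$ it carries a logarithm, which is absorbed because $\varepsilon\le\delta^2$.

Next, apply $\nabla^{j-1}$ to the equation for $\rho$. Terms in which $i\ge1$ differences fall on the coefficients are $O_iO_{j+1-i}$. The contraction, starting from $\rho=0$ at negative times, gives $\nabla^{j-1}\rho=O_{j+1}$.

Finally, applying $\nabla^j$ to the first line of Eq. (A2) gives $\nabla^j(z-\zeta e)=O_{j+1}$. Hence $\nabla^jX=O_{j+1}$, which closes the induction. For $j=1$, the same line gives $\|w\|\le C\|\nabla\zeta\|+O_2$ and $\nabla\zeta=\nabla\varphi+O_2$. This proves Eq. (A1).

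## Appendix B: Reduction to an order-preserving map

By Taylor's theorem and Newton's difference formula, every local function can be expanded in monomials of the $\nabla^iX_x$, with smooth periodic coefficients depending on $\varphi_x$. By Eq. (A1), truncation at weight $K$ leaves an error $O_{K+1}$.

We seek such a polynomial $Y$, and a polynomial $F$ with constant coefficients, for which $\psi=\varphi+Y$ has a defect

$$\mathcal D=\psi\circ\Phi-\psi-\alpha-F(\nabla\psi,\dots,\nabla^K\psi)$$

with no terms of weight at most $K$. For $Y=F=0$, the defect starts at weight one.

At leading weight, composition with $\Phi$ acts on homogeneous polynomials as a substitution $\mathcal T$. It shifts $\varphi$ by $\alpha$ and fixes each $\nabla^i\varphi$. It replaces $w$ by $A_\perp(\varphi)w$ plus a multiple of $\nabla\varphi$, where $A_\perp$ is the normal block of $A(\varphi,0)$. The differences of $w$ transform by the Leibniz rule.

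This substitution is triangular with respect to the degree in $w$ and its differences. On the diagonal blocks of positive degree, $1-\mathcal T$ is invertible by a Neumann series, because products of $A_\perp$ decay exponentially together with all their derivatives. On degree zero, $\mathcal T$ only shifts the coefficients by $\alpha$. By the Diophantine condition, the range of $1-\mathcal T$ there contains every polynomial whose coefficients have zero mean.

The lowest-weight part of $\mathcal D$, say of weight $j$, can therefore be written as $(1-\mathcal T)Y_j+F_j$. Here $F_j$ is a constant-coefficient polynomial in the $\nabla^i\varphi$. Adding $Y_j$ to $Y$ and $F_j$ to $F$ removes this part, since $\nabla Y_j$ starts at weight $j+1$. After $K$ steps,

$$\psi(n+1)=S_0\psi(n)+O_{K+1},\qquad S_0\psi=\psi+\alpha+F .\tag{B1}$$

Since $\nabla\psi=\nabla\varphi+O_2$, Eq. (A1) gives the second inequality in Eq. (14).

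We next identify two properties of $S_0$. Let $\mu_0(k)$ be the symbol of its linear part. Let $\hat\psi(\vartheta,k)e^{ikx}$ be the linear response of $\psi$ to the perturbation $r(\vartheta,k)e^{ikx}$, so that $\hat\psi(\vartheta,0)=1$. Linearizing $\mathcal D$ gives

$$\mu(k)\hat\psi(\vartheta+\alpha,k)=\mu_0(k)\hat\psi(\vartheta,k)+O(k^{K+1}).$$

Averaging over $\vartheta$ shows that $\mu_0=\mu+O(k^{K+1})$. By (C2), the real kernel with symbol $\mu_0$ has positive variance, although its entries may have either sign.

On the wave in Eq. (3), $\psi_x$ equals $\vartheta+qx$ plus an $O(q)$ periodic function of $\vartheta+qx$. Averaging $\mathcal D=O(q^{K+1})$ over $\vartheta$ gives

$$F(q,0,\dots,0)=\alpha_1q+\lambda q^2+O(q^3).$$

In particular, $\lambda$ does not depend on the choices made in Eq. (3).

It remains to make the kernel positive. The linear part of $S_0^m$ has symbol $\mu_0^m$, so its cumulants are proportional to $m$. Its standardized moments of order at most $K$ therefore converge to those of a Gaussian as $m\to\infty$. The Gaussian moments are reproduced by Gauss-Hermite quadrature with $K+1$ distinct nodes and strictly positive weights.

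We rescale these nodes, round them to lattice sites, and solve the Vandermonde system for weights that match the moments of the kernel exactly. By continuity, the weights are positive for a sufficiently large fixed $m$. We then choose $y_0$ large, place a small positive weight on every other site with $|y|\le y_0$, and solve the same system again. This gives a strictly positive kernel $P$ with the required moments through order $K$.

Define $S$ by replacing the linear part of $S_0^m$ with $P$. Its nonlinear part satisfies $G(q,\dots,q)=m\lambda q^2+O(q^3)$, because $S_0$ preserves affine profiles. Since the moments agree,

$$S\psi-S_0^m\psi=O(\|\nabla^{K+1}\psi\|)=O_{K+1}.$$

Iterating Eq. (B1) $m$ times now gives the first inequality in Eq. (14).

## References

[1] M. P. Zaletel, M. Lukin, C. Monroe, C. Nayak, F. Wilczek, and N. Y. Yao, Rev. Mod. Phys. **95**, 031001 (2023).

[2] N. Y. Yao, C. Nayak, L. Balents, and M. P. Zaletel, Nat. Phys. **16**, 438 (2020).

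[3] F. Machado, Q. Zhuang, N. Y. Yao, and M. P. Zaletel, Phys. Rev. Lett. **131**, 180402 (2023).

[4] Z. G. Nicolaou and A. E. Motter, Phys. Rev. Research **3**, 023106 (2021).

[5] G. Grinstein, D. Mukamel, R. Seidin, and C. H. Bennett, Phys. Rev. Lett. **70**, 3607 (1993); H. Chaté, G. Grinstein, and L.-H. Tang, Phys. Rev. Lett. **74**, 912 (1995).

[6] R. Daviet, C. P. Zelle, A. Asadollahi, and S. Diehl, arXiv:2412.09677.

[7] N. Kopell and G. B. Ermentrout, Commun. Pure Appl. Math. **39**, 623 (1986).

[8] H. Sakaguchi, S. Shinomoto, and Y. Kuramoto, Prog. Theor. Phys. **79**, 1069 (1988).

[9] J. P. Moroney and P. R. Eastham, arXiv:2101.05776; R. Gutiérrez and R. Cuerno, arXiv:2210.03782.

[10] R. Gutiérrez and R. Cuerno, arXiv:2604.06040.

[11] A. Doelman, B. Sandstede, A. Scheel, and G. Schneider, Mem. Am. Math. Soc. **199**, no. 934 (2009).

[12] B. de Rijk, arXiv:2205.04272.

[13] J. Alexopoulos and B. de Rijk, arXiv:2508.08637.

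[14] K. Khanin, D. Khmelev, and A. Sobolevskii, arXiv:math/0312395.

[15] M. W. Hirsch, C. C. Pugh, and M. Shub, *Invariant Manifolds*, Lecture Notes in Mathematics Vol. 583 (Springer, 1977).

[16] M. R. Herman, Publ. Math. IHÉS **49**, 5 (1979); J.-C. Yoccoz, Ann. Sci. Éc. Norm. Supér. **17**, 333 (1984).

[17] Y. Brenier and S. Osher, SIAM J. Numer. Anal. **25**, 8 (1988).
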